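\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}
\newtheorem*{further}{\sc Further study}

\subjclass[2020]{Primary 14M25; Secondary 14C25, 18G35}
\keywords{Toric variety, cycle map, homotopy representation, Minkowski weight}

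\title[Homotopy representations of fans]{Homotopy representations of fans\\ and the cycle map of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chow groups of a toric variety inject into its homology over the rationals, and over the integers when the variety is smooth. We settle the remaining case, that of singular toric varieties over the integers: injectivity fails at every prime, already for projective toric orbifolds. The kernel of the cycle map in dimension $w$ is killed by $w!$, and every finite abelian group killed by $w!$ embeds into such a kernel. It follows that the orbit spectral sequence fails to degenerate in every positive characteristic. We also show that $w!$ is the optimal denominator needed to represent Minkowski weights by cohomology classes. The method is to work with bar constructions and power maps on chains, without averaging or diagonalizing.
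\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A toric variety is an algebraic variety assembled from tori according to a fan, and one expects to read its invariants off this fan. Two results of this kind hold without any assumption on the singularities. First, the Chow groups admit a finite presentation by orbit closures \cite{FMSS95, FS97}. Second, the filtration by orbits yields a spectral sequence converging to Borel--Moore homology, whose first page is a small complex of exterior powers of lattices \cite{Jor98, Tot14}. The diagonal of its second page consists of the Chow groups, and its edge morphism is the cycle map
$$\cl\ :\ \CH_w(X)\longrightarrow H_{2w}(X)\ .$$
Totaro \cite{Tot14} proved that this \emph{orbit spectral sequence} degenerates at the second page over $\QQ$, so that the cycle map is rationally injective; see also Weber \cite{Web04}. Franz \cite{Fra06} proved that, for smooth toric varieties, the small complex computes the integral homology and the cycle map is split injective. These works leave open whether degeneration and injectivity hold over $\ZZ$ for all toric varieties, and to our knowledge the question has remained open since. The spectral sequence modulo $2$ is also a main tool in the study of real toric varieties \cite{BFMH06}. The goal of this paper is to answer the question and to measure the failure exactly.

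\smallskip

The rational statement can be proved in two ways. One can average over the symmetric groups, or one can split the homology into eigenspaces of the power maps of the torus. Neither is possible over $\ZZ$. Dehling and Vallette \cite{DV21} met the first obstacle in the theory of operads. They overcame it by moving the group actions out of the ambient category and into the structure, where they can be relaxed up to homotopy and transferred along non-equivariant contractions. Their appendix does the same for representations of an arbitrary group.

Our homotopy transfer for fans is modeled on that appendix; the operadic theorems of loc.\ cit.\ will not be needed. Exterior powers are replaced by bar constructions, in which antisymmetry holds only up to homotopy. By transfer, the exterior algebras become a \emph{homotopy representation} of the fan, whose higher operations produce the higher differentials. Comparing it with the strict representation costs the order of the symmetric group, which gives the following elementary bound.

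\begin{theoremintro}
For every toric variety $X$, there is a homomorphism $\zeta_w : H_{2w}(X)\to \CH_w(X)$ such that $\zeta_w\circ\cl$ is the multiplication by $w!$.
\end{theoremintro}

We keep the power maps as operators, instead of using them as a grading. They satisfy an integral relation with $\zeta_w$ (Proposition~\ref{prop:Power}). Hence a homology class of finite order which is killed by a power map gives rise to a homologically trivial cycle. We build toric varieties which carry such a class, and we detect the resulting cycle by means of Pfaffians. This proves our main result.

\begin{theoremintro}
Let $w\geq 2$. A finite abelian group embeds into the kernel of $\cl : \CH_w(X)\to H_{2w}(X)$, for some toric variety $X$, if and only if it is killed by $w!$. In this case, $X$ can be chosen projective and simplicial.
\end{theoremintro}

So the theorem of Franz does not extend to orbifolds, and inverting finitely many primes does not repair it. The consequences for the spectral sequence are as follows.

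\begin{theoremintro}
Let $p$ be a prime. There is a projective simplicial toric variety whose orbit spectral sequence over $\FF_p$ has a nonzero differential $d^p$. Over $\ZZ_{(p)}$, the nonzero differentials of such varieties have unbounded length.
\end{theoremintro}

The failure is not confined to torsion cycles. For a complete toric variety, the operational Chow group $A^w(X)$ is the group $\Hom(\CH_w(X),\ZZ)$ of \emph{Minkowski weights} \cite{FMSS95, FS97}. By Totaro's theorem, every Minkowski weight comes from a rational cohomology class.

\begin{theoremintro}
For every complete toric variety, the cokernel of $H^{2w}(X;\ZZ)\to A^w(X)$ is killed by $w!$. For every $w\geq 2$, there is a projective toric variety for which this cokernel contains an element of order $w!$.
\end{theoremintro}

Let us compare with what is known for other families of tori. Higher differentials for a group acting on a torus go back to Charlap--Vasquez \cite{CV66}, and related non-formality phenomena occur at every prime \cite{Tot96, Pet23}. Those examples come from group actions. A fan provides no monodromy, since all its tori are quotients of a single one, and the smooth case shows that this is a real constraint. The counterexample of Hower \cite{How08} to the maximality of toric varieties is a statement about their real loci. The use of power maps is taken from \cite{Tot14}, and the passage from piecewise polynomials to Minkowski weights is studied over $\ZZ$ in \cite{KP08}.

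\subsection*{Layout}
Section~1 introduces the homotopy representation of a fan and locates the Chow groups in it. Section~2 deals with the symmetric groups and the power maps. Section~3 provides a way to produce cycles and a way to detect them. The varieties of Theorems~2, 3 and~4 are constructed in Section~4. Appendix~A contains a completion lemma for fans.

\subsection*{Conventions}
Toric varieties are normal and defined over $\mathbb{C}$. We write $H_*(X)$ for Borel--Moore homology, with integer coefficients unless a commutative ring $\KK$ is specified. Let $\Sigma$ be a fan in a lattice $N$, with toric variety $X$ and face relation $\leq$. For a cone $\sigma$, we set
$$N_\sigma:=N\cap\RR\sigma\ ,\qquad N(\sigma):=N/N_\sigma\ ,\qquad T(\sigma):=N(\sigma)\otimes\RR/\ZZ\ ,\qquad |\sigma|:=\operatorname{rank}N(\sigma)\ .$$
The orbit closure $V(\sigma)$ has complex dimension $|\sigma|$. Chain complexes are non-negatively graded. The truncation $F_{\geq w}\subset F$ consists of the cycles of degree $w$ and of all the elements of higher degree.

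\section{The homotopy representation of a fan}

In this section, we describe the homology of a toric variety by means of the bar constructions of its lattices. We then transfer this description to the exterior algebras and we identify the cycle map.

\subsection{Representations of a fan}

Suppose first that $\Sigma$ is complete. The non-negative part of $X$ is the cell complex dual to $\Sigma$. It has one closed cell $D_\sigma$ of dimension $|\sigma|$ for each cone, and $D_\rho\subset D_\sigma$ if and only if $\sigma\leq\rho$. The space $X$ is obtained by gluing the products $D_\sigma\times T(\sigma)$ along the projections $T(\sigma)\to T(\rho)$, and the orbits lie over the open cells, see \cite{Fra10}. We orient the cells, the vertices being positively oriented, and we denote by $[\sigma:\rho]$ the incidence numbers. An arbitrary fan is a subfan of a complete fan \cite{Sum74}, whose cells and incidence numbers we then use.

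\begin{definition}[Representation of a fan]
A \emph{representation} of $\Sigma$ is a functor $F$ from the poset $\Sigma$ to chain complexes. Its homology $H_*(\Sigma;F)$ is the homology of
$$C(\Sigma;F):=\bigoplus_{\sigma\in\Sigma}D_\sigma\otimes F(\sigma)\ ,\qquad
d(D_\sigma\otimes x):=\sum_{\rho}[\sigma:\rho]\,D_\rho\otimes F(\sigma\leq\rho)(x)+(-1)^{|\sigma|}D_\sigma\otimes dx\ ,$$
where $D_\sigma$ has degree $|\sigma|$.
\end{definition}

The finite filtration by $|\sigma|$ shows that a natural transformation which is a quasi-isomorphism at each cone induces an isomorphism on $H_*(\Sigma;-)$.

When $\Sigma$ is complete, there is a natural \emph{augmentation} $C(\Sigma;F)\to\colim F$, given by the canonical maps for $|\sigma|=0$ and by zero otherwise. For a chain complex $M$ and a cone $\rho$, let $M_\rho$ be the representation equal to $M$ on the cones $\sigma\geq\rho$ and to zero elsewhere. Then $C(\Sigma;M_\rho)$ is the tensor product of $M$ with the cellular complex of $D_\rho$. So the augmentation is a quasi-isomorphism
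\begin{equation}\label{eq:Free}
C(\Sigma;M_\rho)\xrightarrow{\ \sim\ }M\ .
\end{equation}

\subsection{The bar representation}

Let $G(\sigma)$ be the nerve of the group $N(\sigma)$. It is a simplicial abelian group, equal to $N(\sigma)^j$ in degree $j$.

\begin{definition}[Bar representation]
The \emph{bar representation} $\calB$ sends $\sigma$ to the normalized chain complex of $\ZZ[G(\sigma)]$, spanned by the symbols $[v_1|\cdots|v_j]$. The \emph{exterior representation} $\Lambda^b$ sends $\sigma$ to $\Lambda^bN(\sigma)$, placed in degree $b$.
\end{definition}

The Pontryagin product identifies $H_b(\calB(\sigma))$ with $\Lambda^bN(\sigma)$. Explicitly, the class $v_1\wedge\cdots\wedge v_b$ is represented by
\begin{equation}\label{eq:Shuffle}
\sum_{s\in\Sy_b}\mathrm{sgn}(s)\,[v_{s(1)}|\cdots|v_{s(b)}]\ .
\end{equation}

\begin{proposition}\label{prop:Model}
For any ring $\KK$, there is an isomorphism $H_*(\Sigma;\calB\otimes\KK)\cong H_*(X;\KK)$. The filtration by $|\sigma|$ induces the orbit spectral sequence
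$$E^1_{a,b}=\bigoplus_{|\sigma|=a}\Lambda^bN(\sigma)\otimes\KK\ \Longrightarrow\ H_{a+b}(X;\KK)\ ,\qquad d^r : E^r_{a,b}\to E^r_{a-r,b+r-1}\ .$$
\end{proposition}

\begin{proof}
Sending $[v_1|\cdots|v_j]$ to the affine simplex with vertices $0, v_1, v_1+v_2,\ldots$ defines a natural quasi-isomorphism from $\calB(\sigma)$ to the singular chains of $T(\sigma)$. When $\Sigma$ is complete, we represent each cell by its barycentric chain. The cross product then gives a chain map from $C(\Sigma;\calB)$ to the singular chains of $X$, which respects the filtration by the dimension of the orbits. On the graded pieces, it induces the K\"unneth isomorphisms of the pairs $(D_\sigma,\partial D_\sigma)\times T(\sigma)$. In general, $X$ is open in a complete toric variety $\overline X$. The cones which are not in $\Sigma$ span a subcomplex computing the homology of $\overline X\setminus X$, and we pass to the quotient.
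\end{proof}

\subsection{Homotopy transfer}

Each $\calB(\sigma)$ is a complex of free abelian groups with free homology, so it admits a contraction $(i,\pi,h)$ onto $\Lambda N(\sigma)$. We choose one for each cone, with no compatibility between them. As in \cite[Theorem~5 and Appendix~A]{DV21}, the structure maps are then transferred up to homotopy. To a chain of cones $\sigma_0<\cdots<\sigma_r$ corresponds the operation
\begin{equation}\label{eq:Operations}
\pi\ \calB(\sigma_{r-1}\leq\sigma_r)\ h\ \cdots\ h\ \calB(\sigma_0\leq\sigma_1)\ i\ :\ \Lambda^bN(\sigma_0)\longrightarrow\Lambda^{b+r-1}N(\sigma_r)\ .
\end{equation}
We call this collection of operations the \emph{homotopy representation} of the fan.

\begin{proposition}\label{prop:Transfer}
The finitely generated group $\bigoplus_{\sigma}D_\sigma\otimes\Lambda N(\sigma)$ carries a differential $d_1+d_2+\cdots$ for which it is filtered homotopy equivalent to $C(\Sigma;\calB)$. The term $d_r$ is a signed sum of the operations \eqref{eq:Operations} over the chains in which each cone is a facet of the next one, and $d_1$ is the differential of the first page.
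\end{proposition}

\begin{proof}
View the cellular part $\delta$ of the differential of $C(\Sigma;\calB)$ as a perturbation of the internal part. It lowers $|\sigma|$, so $h\delta$ is nilpotent. The perturbation lemma applies and gives $d_r=\pm\,\pi\delta(h\delta)^{r-1}i$.
\end{proof}

The problem is thus to know whether the higher operations $d_2,d_3,\ldots$ can be discarded.

\subsection{Chow groups}

We use the following presentation \cite{FMSS95, FS97}. The group $\CH_w(X)$ is generated by the classes $[V(\sigma)]$ with $|\sigma|=w$, and the relations are the divisors of the characters on the orbit closures of dimension $w+1$. Let $\iota : \calB_{\geq w}\to\calB$ be the inclusion and let $q : \calB_{\geq w}\to\Lambda^w$ send a cycle of degree $w$ to its class.

\begin{proposition}\label{prop:Chow}
We have $H_{2w}(\Sigma;\Lambda^w\otimes\KK)=E^2_{w,w}=\CH_w(X)\otimes\KK$. The map $q$ induces an isomorphism $H_{2w}(\Sigma;\calB_{\geq w})\cong\CH_w(X)$, and $\cl\circ\, q=\iota$ on this group. In particular, the cycle map is the edge morphism.
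\end{proposition}

\begin{proof}
Since $\Lambda^wN(\sigma)=0$ for $|\sigma|<w$, the group $E^2_{w,w}$ is the cokernel of $E^1_{w+1,w}\to E^1_{w,w}$, and we may take $\KK=\ZZ$. For $|\sigma|=w$, we identify $[V(\sigma)]$ with the generator of $D_\sigma\otimes\Lambda^wN(\sigma)$ given by the complex orientation. For $|\rho|=w+1$, the group $\Lambda^wN(\rho)$ is generated by the classes of the subtori $\ker\chi\subset T(\rho)$, where $\chi$ is a primitive character. The corresponding chain is the closure of $\chi^{-1}(\RR_{>0})$ in $V(\rho)$, and its boundary is $\pm\operatorname{div}\chi$. This proves the first assertion.

At a cone $\sigma$, the homology of $\ker q$ is concentrated in the degrees $b$ with $w<b\leq|\sigma|$. So $H_j(\Sigma;\ker q)=0$ for $j\leq 2w+1$, and $q$ is an isomorphism on $H_{2w}$. The same holds for the subcomplex spanned by the cones containing a given $\sigma$ with $|\sigma|=w$. Hence $\iota q^{-1}[V(\sigma)]$ comes from a class of $H_{2w}(V(\sigma))$ which restricts to the orientation class of the open orbit. This class is the fundamental class.
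\end{proof}

\section{Symmetric groups and power maps}

We now study the two actions which are responsible for the rational degeneration. Over $\ZZ$, they are tied together by a single relation, which will be our source of homologically trivial cycles.

\subsection{The factorial bound}

We define a natural transformation $\zeta_b : \calB\to\Lambda^b$ by
$$\zeta_b[v_1|\cdots|v_b]:=v_1\wedge\cdots\wedge v_b\ ,$$
and by zero in the other degrees. It is a chain map, since it is the $b$-th cup power of the tautological $1$-cocycle of $N(\sigma)$.

\begin{theorem}\label{thm:Bound}
The induced homomorphism $\zeta_w : H_{2w}(X)\to\CH_w(X)$ satisfies $\zeta_w\circ\cl=w!$.
\end{theorem}

\begin{proof}
By \eqref{eq:Shuffle}, the map $\zeta_w$ induces the multiplication by $w!$ on $H_w(\calB(\sigma))$. Therefore $\zeta_w\iota=w!\,q$ on $\calB_{\geq w}$, and we conclude by Proposition~\ref{prop:Chow}.
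\end{proof}

For the same reason, the maps $\zeta_b$ recover Totaro's isomorphism
\begin{equation}\label{eq:Rational}
H_{2w}(X;\QQ)\ \cong\ \bigoplus_{b=0}^{w}H_{2w}(\Sigma;\Lambda^b\otimes\QQ)\ .
\end{equation}

\subsection{Power maps}

For $m\geq0$, let $\psi_m$ be the endomorphism of $\calB$ induced by the multiplication by $m$ on the lattices. It acts on $H_*(X)$ and on the orbit spectral sequence. We have $\psi_{mm'}=\psi_m\psi_{m'}$ and $\zeta_b\psi_m=m^b\zeta_b$, and $\psi_m$ acts by $m^b$ on $E^r_{a,b}$. For a polynomial $P=\sum_m P_mt^m\in\ZZ[t]$, we set
$$\psi_P:=\sum_mP_m\,\psi_m\ .$$

\begin{proposition}\label{prop:Power}
Let $w\geq1$ and let $P=(t-1)^wQ$, with $Q\in\ZZ[t]$. Then
$$\psi_P=Q(1)\,\cl\circ\,\zeta_w\qquad\text{on}\quad H_{2w}(X)\ .$$
\end{proposition}

\begin{proof}
All the constructions below are natural in $\sigma$. Write $G=G(\sigma)$. Let $I$ be the augmentation ideal of the simplicial ring $\ZZ[G]$, and let $W$ be the normalized complex of the degreewise tensor power $I^{\otimes w}$. The map $\psi_P$ sends $[x]$ to $P([x])$. So it factors as
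$$\calB\xrightarrow{\ \phi\ }W\xrightarrow{\ \mu\ }\calB\ ,\qquad \phi[x]:=Q([x])\,([x]-1)\otimes([x]-1)^{\otimes(w-1)}\ ,$$
where $\mu$ is the multiplication. By the Eilenberg--Zilber and K\"unneth theorems, $W$ has no homology below degree $w$, and the shuffle map identifies $H_w(W)$ with $N(\sigma)^{\otimes w}$. On this group, $\mu$ induces the Pontryagin product, that is the wedge product.

The normalized complex of the simplicial abelian group $G$ is $N(\sigma)$, placed in degree $1$. Let $\eta : W\to\Lambda^w$ be the composite of three maps: the $w$-th tensor power of $I\to G$, $[x]-1\mapsto x$, the Alexander--Whitney map, and the wedge product. Since the Alexander--Whitney map is left inverse to the shuffle map, $\eta$ also induces the wedge product on $H_w(W)$. Hence
$$q\mu=\eta\quad\text{on}\quad W_{\geq w}\ .$$
Moreover, the image of $\phi[x]$ in $G^{\otimes w}$ is $Q(1)\,x^{\otimes w}$, so that $\eta\phi=Q(1)\,\zeta_w$.

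Let $\gamma\in H_{2w}(\Sigma;\calB)$. As $W_{\geq w}\subset W$ is a quasi-isomorphism, $\phi(\gamma)$ comes from a class $\gamma'\in H_{2w}(\Sigma;W_{\geq w})$. Proposition~\ref{prop:Chow} gives
\[\psi_P(\gamma)=\iota\mu(\gamma')=\cl\big(q\mu(\gamma')\big)=\cl\big(\eta\phi(\gamma)\big)=Q(1)\,\cl\big(\zeta_w(\gamma)\big)\ .\qedhere\]
\end{proof}

\begin{corollary}\label{cor:Trivial}
Let $\gamma\in H_{2w}(X)$ satisfy $R\,\gamma=0$ and $\psi_k(\gamma)=0$.
\begin{enumerate}
\item If $k=w!$ and $R=k^w$, then $\cl\big(k^{w-1}\zeta_w(\gamma)\big)=0$.
\item If $w=k=R=p$ is a prime, then $\cl\big(\zeta_p(\gamma)\big)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\psi_{ik}=\psi_i\psi_k$ for $i\geq 0$, we have $\psi_P(\gamma)=0$ for every $P\in R\,\ZZ[t]+\ZZ[t^k]$. Point (2) follows by taking $P=(t-1)^p$.

For Point (1), we use the binomial series in $\QQ[[t-1]]$:
$$t=\sum_{j\geq0}\binom{1/k}{j}(t^k-1)^j\ ,\qquad\text{where}\quad\binom{1/k}{j}=\frac{1}{k^j\,j!}\prod_{i=0}^{j-1}(1-ik)\ .$$
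For $j<w$, the integer $k^jj!$ divides $R$. So the polynomial
$$P:=R\,t-\sum_{j=0}^{w-1}R\binom{1/k}{j}(t^k-1)^j$$
lies in $R\,\ZZ[t]+\ZZ[t^k]$. By the series, it is equal to $(t-1)^wQ$, where $Q\in\ZZ[t]$ and
$$Q(1)=R\binom{1/k}{w}k^w=k^{w-1}\prod_{i=0}^{w-1}(1-ik)\equiv k^{w-1}\pmod R\ .$$
We conclude by Proposition~\ref{prop:Power}, since $R\,\zeta_w(\gamma)=0$.
\end{proof}

\section{Twisting cochains and piecewise polynomials}

This section provides the two remaining ingredients. Twisting cochains produce homology classes from a simplicial complex, and piecewise polynomials produce linear forms on the Chow groups. Throughout, $\Sigma$ is a complete fan and $Y$ is a finite simplicial complex with ordered vertices.

\subsection{Twisting cochains}

\begin{definition}[Twisting cochain]
A \emph{carrier} is an order-preserving map $\kappa$ from the simplices of $Y$ to the cones of $\Sigma$. A \emph{twisting cochain} carried by $\kappa$ is a linear map $\alpha : C_1(Y)\to N$ such that $\alpha(\partial\tau)\in N_{\kappa(\tau)}$ for every triangle $\tau$.
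\end{definition}

Let $Y(\sigma)$ be the subcomplex made of the simplices $\tau$ with $\kappa(\tau)\leq\sigma$. On $Y(\sigma)$, the reduction of $\alpha$ modulo $N_\sigma$ is a cocycle. It therefore defines a simplicial map $Y(\sigma)\to G(\sigma)$, and a natural transformation
\begin{equation}\label{eq:Alpha}
C_*(Y(\sigma))\longrightarrow\calB(\sigma)\ ,\qquad [x_0\cdots x_j]\longmapsto\big[\alpha[x_0x_1]\,\big|\cdots\big|\,\alpha[x_{j-1}x_j]\big]\ .
\end{equation}
In each degree, the source is the sum of the representations $\ZZ_{\kappa(\tau)}$. By \eqref{eq:Free}, its augmentation is a quasi-isomorphism onto $C_*(Y)$. We obtain a homomorphism
$$\alpha_*\ :\ H_*(Y)\longrightarrow H_*(X)\ .$$

\begin{lemma}\label{lem:Twisting}
Let $\alpha$ be a twisting cochain carried by $\kappa$.
\begin{enumerate}
\item We have $\psi_m\alpha_*=(m\alpha)_*$.
\item If $\alpha' : C_1(Y)\to N$ satisfies $\alpha'(e)-\alpha(e)\in N_{\kappa(e)}$ for every edge $e$, then $\alpha'$ is a twisting cochain carried by $\kappa$, and $\alpha'_*=\alpha_*$.
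\item If $Y$ is simply connected and if $\alpha$ is also carried by $\tau\mapsto\kappa(\tau)\cap\rho$, for some cone $\rho$, then $\alpha_*$ vanishes in positive degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Points (1) and (2) already hold for the transformations \eqref{eq:Alpha}. For Point (3), notice first that $\alpha_*$ does not change when the carrier is replaced by a larger one. Indeed, the subcomplexes $Y(\sigma)$ become smaller, and their inclusions commute with \eqref{eq:Alpha} and with the augmentations. Using this twice, we may replace $\kappa$ by $\kappa\cap\rho$, and then by the constant carrier $\rho$. Now \eqref{eq:Alpha} factors as $C_*(Y)_\rho\to\calB(\rho)_\rho\to\calB$. By \eqref{eq:Free}, the first arrow induces the same map in homology as $Y\to G(\rho)$. This map is null-homotopic, because its source is simply connected and its target is aspherical.
\end{proof}

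\subsection{Piecewise polynomials}

\begin{definition}[Piecewise polynomial]
A \emph{piecewise polynomial} of degree $w$ over $\KK$ on a fan is a family of homogeneous polynomials $f_\sigma\in\mathrm{Sym}^w(N_\sigma^\vee)\otimes\KK$ which is compatible with the restrictions to faces.
\end{definition}

Equivalently, $f_\sigma$ is a linear map $\Gamma^w(N_\sigma)\to\KK$ on the $w$-th divided power. Its value on a product $u_1\cdots u_w$ of vectors is the coefficient of $t_1\cdots t_w$ in $f_\sigma(t_1u_1+\cdots+t_wu_w)$. We denote this polarization by $f_\sigma(u_1,\ldots,u_w)$.

\begin{proposition}\label{prop:Pairing}
Every piecewise polynomial $f$ of degree $w\geq1$ on $\Sigma$ defines a homomorphism $\langle f,-\rangle : \CH_w(X)\to\KK$ with the following property. For any twisting cochain $\alpha$ carried by $\kappa$, the homomorphism $\langle f,\zeta_w\alpha_*(-)\rangle : H_{2w}(Y)\to\KK$ is induced by the cochain
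\begin{equation}\label{eq:Cochain}
\tau=[x_0\cdots x_{2w}]\longmapsto f_{\kappa(\tau)}\big(\alpha\partial[x_0x_1x_2],\ \alpha\partial[x_2x_3x_4],\ \ldots,\ \alpha\partial[x_{2w-2}x_{2w-1}x_{2w}]\big)\ .
\end{equation}
\end{proposition}

\begin{proof}
Consider the Koszul dg algebra $\Gamma(N_\sigma)\otimes\Lambda(N)$, where $N_\sigma$ has degree $2$, where $N$ has degree $1$, and where $d(v^{[j]})=v^{[j-1]}\otimes v$. Let $\calK^w(\sigma)$ be its summand $\bigoplus_j\Gamma^j(N_\sigma)\otimes\Lambda^{w-j}(N)$. The projections from the lowest and the highest degree define two natural chain maps
$$\Lambda^w\longleftarrow\calK^w\longrightarrow\Gamma^w\ ,$$
where $\Gamma^w$ sends $\sigma$ to $\Gamma^w(N_\sigma)$, placed in degree $2w$. The first one is a quasi-isomorphism, since $N_\sigma$ is a direct summand of $N$ and since $\Gamma(N_\sigma)\otimes\Lambda(N_\sigma)$ is a resolution of $\ZZ$. We define $\langle f,-\rangle$ as the composite
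$$\CH_w(X)=H_{2w}(\Sigma;\Lambda^w)\cong H_{2w}(\Sigma;\calK^w)\longrightarrow H_{2w}(\Sigma;\Gamma^w)\longrightarrow\colim_\sigma\Gamma^w(N_\sigma)\xrightarrow{\ f\ }\KK\ .$$

The complex $\calK^1(\sigma)$ is $N_\sigma\to N$. The maps $\alpha$ on edges and $\alpha\partial$ on triangles form a chain map $C_*(Y(\sigma))\to\calK^1(\sigma)$. Its $w$-th cup power, taken with the Alexander--Whitney diagonal and the product of the Koszul algebra, is a natural chain map $C_*(Y(\sigma))\to\calK^w(\sigma)$. Its composite with the first projection is \eqref{eq:Alpha} followed by $\zeta_w$. Its composite with the second projection sends $\tau$ to the product of the $w$ vectors displayed in \eqref{eq:Cochain}. The naturality of the augmentation gives the result.
\end{proof}

\subsection{Pfaffians}\label{subsec:Pf}

Let $\theta$ be a simplicial $2w$-cocycle of $Y$ with values in $\KK$. For a simplex $\tau$, let $U_\tau$ be the free $\KK$-module on its vertices. The augmented chain complex of $\tau$ is the exterior algebra $\Lambda U_\tau$, with the derivation $\partial$ which sends each vertex to $1$. Let $A_\tau\subset U_\tau$ be spanned by the differences of vertices. For any vertex $x$ of $\tau$, we have $\Lambda U_\tau=\Lambda A_\tau\oplus x\wedge\Lambda A_\tau$, and the first summand is the module of cycles. In particular, $Z_1(\tau;\KK)=\Lambda^2A_\tau$ is a direct summand of $C_1(\tau;\KK)$. We set
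$$\theta_\tau\ :\ \Lambda^{2w}A_\tau\longrightarrow\KK\ ,\qquad\theta_\tau(\xi):=\theta(x\wedge\xi)\ .$$
This does not depend on $x$, because $(x'-x)\wedge\xi=\partial(x\wedge x'\wedge\xi)$. So the maps $\theta_\tau$ are compatible with the inclusions of faces.

\begin{definition}[Pfaffian of a cocycle]
The \emph{Pfaffian} of $\theta$ on $\tau$ is the homogeneous polynomial of degree $w$ on $Z_1(\tau;\KK)$ given by $\Pf_\tau(\omega):=\theta_\tau(\omega^w/w!)$.
\end{definition}

Here $\omega\mapsto\omega^w/w!$ is the polynomial map $\Lambda^2A_\tau\to\Lambda^{2w}A_\tau$ whose coordinates are the usual Pfaffians of size $2w$. It has integer coefficients, so it makes sense over any ring. The polynomials $\Pf_\tau$ are again compatible with the inclusions of faces.

\begin{lemma}\label{lem:Pf}
For $\tau=[x_0\cdots x_{2w}]$, we have $\Pf_\tau\big(\partial[x_0x_1x_2],\ldots,\partial[x_{2w-2}x_{2w-1}x_{2w}]\big)=\theta(\tau)$.
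\end{lemma}

\begin{proof}
The polarization of $\omega^w/w!$ is $\omega_1\wedge\cdots\wedge\omega_w$. We have $\partial[x_0x_1x_2]=(x_1-x_0)\wedge(x_2-x_1)$, and similarly for the other triangles. Finally, $x_0\wedge(x_1-x_0)\wedge\cdots\wedge(x_{2w}-x_{2w-1})=x_0\wedge\cdots\wedge x_{2w}$.
\end{proof}

\section{The integral cycle map}

We now go in the opposite direction and build a fan out of a simplicial complex $Y$. It has one cone for each simplex, which together carry a tautological twisting cochain, and some extra cones, which impose relations on the resulting homology classes. We fix once and for all a linear retraction $\varrho : C_1(Y)\to Z_1(Y)$ onto the integral $1$-cycles.

\subsection{Homologically trivial cycles}

\begin{proposition}\label{prop:Universal}
Let $Y$ be a finite simply connected simplicial complex of positive dimension, and let $w,k,R$ be positive integers such that $R$ divides $k^w$. There exist a projective simplicial toric variety $X$ and a homomorphism $\alpha_* : H_{2w}(Y)\to H_{2w}(X)$ such that
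\begin{enumerate}
\item $\psi_k\alpha_*=0$;
\item every homomorphism $H_{2w}(Y)\to\ZZ/R$ factors through $\zeta_w\alpha_* : H_{2w}(Y)\to\CH_w(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the fan.} We consider the lattice
$$N:=\big\{(a,a')\in C_1(Y)\oplus C_1(Y)\ \big|\ \partial(a+ka')\in R\,C_0(Y)\big\}\ .$$
It has finite index in $C_1(Y)\oplus C_1(Y)$, so the vectors $(e,0)$ and $(0,e)$, where $e$ runs over the edges, form a basis of $N\otimes\RR$. For a simplex $\tau$, let $\sigma_\tau$ be the cone spanned by the $(e,0)$ and the $(0,e)$ with $e\subset\tau$. Let $\rho$ be the cone spanned by all the $(0,e)$. These cones are faces of the positive orthant, and $\sigma_\tau\cap\sigma_{\tau'}=\sigma_{\tau\cap\tau'}$, where $\sigma_\emptyset=0$. Their faces form a simplicial fan $\Sigma_0$. By Proposition~\ref{prop:Completion}, it is contained in a projective simplicial fan $\Sigma$ to which all its piecewise polynomials extend. Let $X$ be the toric variety of $\Sigma$.

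The map $\alpha(e):=(\varrho(e),0)$ takes values in $N$ and satisfies $\alpha(\partial\tau)=(\partial\tau,0)$ for every triangle. So it is a twisting cochain carried by $\kappa(\tau):=\sigma_\tau$.

\emph{Step 2: the relation.} Set $\alpha'(e):=k\alpha(e)+(-ke,e)$. The vector $(-ke,e)$ lies in $N_{\sigma_e}$, so Points (1) and (2) of Lemma~\ref{lem:Twisting} give $\psi_k\alpha_*=\alpha'_*$. For a triangle $\tau$, we have $\alpha'(\partial\tau)=(0,\partial\tau)\in N_{\sigma_\tau\cap\rho}$. Therefore $\alpha'_*=0$ on $H_{2w}(Y)$, by Point (3) of the same lemma.

\emph{Step 3: the linear forms.} A homomorphism $H_{2w}(Y)\to\ZZ/R$ is induced by a cocycle $\theta$ with values in $\KK=\ZZ/R$. By the definition of $N$, we have linear maps
$$\lambda\ :\ N_{\sigma_\tau}\longrightarrow Z_1(\tau;\ZZ/R)\ ,\qquad\lambda(a,a'):=a+ka'\ .$$
We set $f_{\sigma_\tau}:=\Pf_\tau\circ\lambda$ and $f_\rho:=0$. These polynomials agree on the cones $\sigma_\tau\cap\sigma_{\tau'}$ by Section~\ref{subsec:Pf}. To check that they agree on $\sigma_\tau\cap\rho$, choose a linear retraction $\Pi : C_1(\tau;\ZZ/R)\to Z_1(\tau;\ZZ/R)$. On $N_{\sigma_\tau\cap\rho}$, we have $\lambda(0,a')=\Pi(ka')=k\,\Pi(a')$. So the restriction of $f_{\sigma_\tau}$ is the polynomial $k^w\Pf_\tau(\Pi(a'))$, which is zero because $R$ divides $k^w$.

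Hence $f$ is a piecewise polynomial on $\Sigma_0$, and we extend it to $\Sigma$. Since $\lambda\alpha(\partial\tau)=\partial\tau$ for every triangle, Lemma~\ref{lem:Pf} shows that the cochain \eqref{eq:Cochain} is equal to $\theta$. By Proposition~\ref{prop:Pairing}, we get $\langle f,\zeta_w\alpha_*(\beta)\rangle=\theta(\beta)$ for all $\beta\in H_{2w}(Y)$.
\end{proof}

\begin{theorem}\label{thm:Kernel}
Let $w\geq2$. A finite abelian group embeds into the kernel of $\cl : \CH_w(X)\to H_{2w}(X)$, for some toric variety $X$, if and only if it is killed by $w!$. In this case, $X$ can be chosen projective and simplicial.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:Bound}. Conversely, put $k=w!$ and $R=k^w$. It is enough to embed $(\ZZ/k)^s$ for every $s\geq 1$. Let $Y$ be a triangulation of the wedge of $s$ copies of the Moore space $S^{2w}\cup_R e^{2w+1}$, so that $H_{2w}(Y)\cong(\ZZ/R)^s$, and apply Proposition~\ref{prop:Universal}. By its second point, $\zeta_w\alpha_*$ is injective. By its first point, every class in the image of $\alpha_*$ satisfies the assumptions of Corollary~\ref{cor:Trivial}\,(1). So the subgroup
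$$k^{w-1}\,\zeta_w\alpha_*\big(H_{2w}(Y)\big)\cong(\ZZ/k)^s$$
lies in the kernel of the cycle map.
\end{proof}

\begin{remark}
The nonzero cycles of this kernel are not algebraically equivalent to zero. Indeed, algebraically trivial cycles form a divisible subgroup of the finitely generated group $\CH_w(X)$. So projective toric orbifolds can have nonzero Griffiths groups.
\end{remark}

\subsection{Higher differentials}

\begin{theorem}\label{thm:Differentials}
Let $p$ be a prime.
\begin{enumerate}
\item There is a projective simplicial toric variety for which $d^p : E^p_{2p,1}\to E^p_{p,p}$ is nonzero over $\FF_p$.
\item For every $r_0\geq 2$, there is a projective simplicial toric variety with a nonzero differential $d^r$ over $\ZZ_{(p)}$, for some $r>r_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The differentials commute with the power maps. So, for every $m\geq0$, we have
\begin{equation}\label{eq:Weights}
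(m^{b+r-1}-m^b)\,d^r=0\quad\text{on}\quad E^r_{a,b}\ ,
\end{equation}
with the convention $0^0=1$.

(1) Apply Proposition~\ref{prop:Universal} with $w=k=R=p$ to the Moore space $S^{2p}\cup_pe^{2p+1}$, and let $\beta$ generate its homology in degree $2p$. The cycle $\zeta_p\alpha_*(\beta)$ is nonzero in $\CH_p(X)\otimes\FF_p=E^2_{p,p}$, and it is homologically trivial by Corollary~\ref{cor:Trivial}\,(2). So some differential $d^r : E^r_{p+r,p-r+1}\to E^r_{p,p}$ is nonzero, with $2\leq r\leq p+1$. Equation~\eqref{eq:Weights} with $m=0$ excludes $r=p+1$. With $m$ a generator of $\FF_p^\times$, it shows that $p-1$ divides $r-1$. Hence $r=p$.

(2) Over $\ZZ_{(p)}$, the kernel of the cycle map has a filtration whose quotients are the images of the differentials $d^r$, $r\geq2$, arriving in bidegree $(w,w)$. If these vanish for $r>r_0$, then \eqref{eq:Weights} with $m=p+1$ shows that the kernel is killed by $\prod_{r=2}^{r_0}\big((p+1)^{r-1}-1\big)$. This integer does not depend on $w$. So the varieties of Theorem~\ref{thm:Kernel} which carry a homologically trivial cycle of order $w!$ have a longer differential, as soon as $w$ is large enough.
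\end{proof}

In particular, the higher operations of Proposition~\ref{prop:Transfer} cannot be discarded in any positive characteristic, whatever the choice of the contractions: the differential $d_1$ alone gives the wrong Betti numbers.

\subsection{Minkowski weights}

To obtain an integer-valued linear form, we use non-simplicial cones, given by the classical Cayley construction applied to segments.

\begin{theorem}\label{thm:Weights}
For every complete toric variety, the cokernel of $\cl^* : H^{2w}(X;\ZZ)\to\Hom(\CH_w(X),\ZZ)$ is killed by $w!$. For every $w\geq2$, there is a projective toric variety for which it contains an element of order $w!$.
\end{theorem}

\begin{proof}
For a linear form $\ell$ on $\CH_w(X)$, the form $\ell\circ\zeta_w$ is induced by a cohomology class. By Theorem~\ref{thm:Bound}, the image of this class under $\cl^*$ is $w!\,\ell$. Let us now construct the example.

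\emph{Step 1: the fan.} Let $Y$ be the boundary of the simplex of dimension $2w+1$, let $\beta$ be its fundamental class, and let $\theta$ be an integral cocycle with $\theta(\beta)=1$. Put $k=w!$ and $u_i:=(ik,1)\in\ZZ^2$, for $0\leq i<w$. Let $J$ be the set of pairs $(\Delta,i)$, where $\Delta$ is a triangle of $Y$ and $0\leq i<w$. We consider the lattice
$$N:=\big(Z_1(Y)\otimes\ZZ^2\big)\oplus\ZZ^J\ .$$
For $S\subset J$, let $\sigma_S$ be the cone spanned by the vectors $(\pm\,\partial\Delta\otimes u_i,\ e_{\Delta,i})$ with $(\Delta,i)\in S$. The cone $\sigma_J$ is strongly convex and of full dimension. The cone $\sigma_S$ is its face defined by the vanishing of the coordinates outside $S$, so that $\sigma_S\cap\sigma_{S'}=\sigma_{S\cap S'}$.

For a simplex $\tau$, let $\sigma_\tau$ be the cone associated to the set $J_\tau$ of pairs $(\Delta,i)$ with $\Delta\subset\tau$. Let $\rho_i$ be the cone associated to the set of pairs with second entry $i$. Since $w\geq 2$, we have
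$$N_{\sigma_\tau}=\big(Z_1(\tau)\otimes\ZZ^2\big)\oplus\ZZ^{J_\tau}\ ,$$
and $N_{\sigma_\tau\cap\rho_i}$ is the sum of $Z_1(\tau)\otimes u_i$ and of a coordinate sublattice of $\ZZ^J$. Let $\Sigma_0$ be the fan of all the faces of the $\sigma_\tau$ and of the $\rho_i$. Let $\Sigma$ be the projective fan given by Proposition~\ref{prop:Completion}, and let $X$ be its toric variety.

\emph{Step 2: the weight.} Write the elements of $Z_1(\tau)\otimes\ZZ^2$ as pairs $(\omega,\omega')$ of elements of $\Lambda^2A_\tau$. We set $f_{\rho_i}:=0$ and
$$f_{\sigma_\tau}:=\theta_\tau\Big(\frac1{w!}\prod_{i=0}^{w-1}(\omega-ik\,\omega')\Big)\ .$$
This polynomial has integer coefficients: it is the sum of $\Pf_\tau(\omega)$ and of terms in which a factor $k=w!$ cancels the denominator. It vanishes on $\sigma_\tau\cap\rho_i$, where $\omega=ik\,\omega'$, and it is compatible with the faces of $\tau$. So $f$ is an integral piecewise polynomial on $\Sigma_0$, and we extend it to $\Sigma$.

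For $v\in\ZZ^2$, the map $\alpha^v(e):=(\varrho(e)\otimes v,0)$ is a twisting cochain carried by $\tau\mapsto\sigma_\tau$. We set $\gamma(v):=\alpha^v_*(\beta)$ and $\gamma:=\gamma(1,0)$. Proposition~\ref{prop:Pairing} and Lemma~\ref{lem:Pf} give
$$\langle f,\zeta_w(\gamma)\rangle=\theta(\beta)=1\ .$$

\emph{Step 3: the divisibility.} By Lemma~\ref{lem:Twisting}\,(3) applied to the cone $\rho_i$, we have $\gamma(u_i)=0$. The composite of \eqref{eq:Alpha} with $\zeta_b$ is a wedge product of $b$ terms which are linear in $v$. So $v\mapsto\zeta_b(\gamma(v))$ is a homogeneous polynomial of degree $b$ in two variables, with values in $H_{2w}(\Sigma;\Lambda^b\otimes\QQ)$. It vanishes at the $w$ pairwise non-proportional vectors $u_i$, hence identically when $b<w$.

By \eqref{eq:Rational}, it follows that $\psi_m(\gamma)=m^w\gamma$ modulo torsion, for every $m$. Proposition~\ref{prop:Power} applied to $P=(t-1)^w$ then gives, modulo torsion,
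$$\cl\big(\zeta_w(\gamma)\big)=\sum_{m=0}^w(-1)^{w-m}\binom wm m^w\,\gamma=w!\,\gamma\ .$$
Suppose that $n\langle f,-\rangle=\cl^*(\xi)$, for an integer $n$ and a class $\xi\in H^{2w}(X;\ZZ)$. Evaluating on $\zeta_w(\gamma)$, we get $n=w!\,\xi(\gamma)$. So $\langle f,-\rangle$ has order $w!$ in the cokernel.
\end{proof}

\begin{further}
Our bounds are optimal in terms of the dimension of the cycles, but the varieties which attain them are large. For instance, the dimension of the variety of Proposition~\ref{prop:Universal} is twice the number of edges of $Y$. We have not determined the smallest dimension of a toric variety whose cycle map has $p$-torsion in its kernel.
\end{further}

\appendix

\section{Projective completions of fans}

A piecewise polynomial need not extend to a given larger fan. We obtain a completion for which it does by running the usual toric resolution algorithm \cite[\S 11.1]{CLS11} relative to a subfan. Recall that the star subdivision at a vector $v$ replaces each cone containing $v$ by the cones spanned by $v$ and by its faces not containing $v$. A star subdivision of a projective fan is projective \cite[Proposition~11.1.6]{CLS11}.

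\begin{proposition}\label{prop:Completion}
Let $\Sigma_0$ be a fan made of faces of a strongly convex rational cone of full dimension. There is a projective fan $\Sigma\supset\Sigma_0$ such that every piecewise polynomial on $\Sigma_0$, over any ring, extends to $\Sigma$. If $\Sigma_0$ is simplicial, then so is $\Sigma$.
\end{proposition}

\begin{proof}
Truncating the dual cone by a rational hyperplane gives a polytope, whose normal fan is projective and contains $\Sigma_0$. We star subdivide, at interior lattice points and by decreasing dimension, all its cones of dimension at least $2$ which are not in $\Sigma_0$. The resulting fan still contains $\Sigma_0$, and each of its cones has the form
\begin{equation}\label{eq:Shape}
\sigma=\sigma^0+\RR_{\geq0}v_1+\cdots+\RR_{\geq0}v_s\ .
\end{equation}
Here $\sigma^0\in\Sigma_0$, and the $v_j$ are the primitive generators of the rays of $\sigma$ which are not in $\Sigma_0$. They are linearly independent modulo $\RR\sigma^0$. To a maximal cone $\sigma$, we attach the pair $(\dim\sigma^0,\nu(\sigma))$, where $\nu(\sigma)$ is the index of $N_{\sigma^0}\oplus\ZZ v_1\oplus\cdots\oplus\ZZ v_s$ in $N$.

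Suppose that $\nu(\sigma)>1$. Then $N$ contains a vector $v=u+\sum_jc_jv_j$, where $u\in\RR\sigma^0$ and where the $c_j\in[0,1)$ are not all zero. After adding an element of $N_{\sigma^0}$ and dividing by a positive integer, we may assume that $u\in\sigma^0$ and that $v$ is primitive. The vector $v$ lies on no existing ray and in no cone of $\Sigma_0$. We star subdivide at $v$.

Every maximal cone containing $v$ contains the smallest face of $\sigma$ through $v$, so $v$ has the same expression in all of them. Each of these cones is replaced by cones of the form \eqref{eq:Shape}, of two types. In the first type, the part lying in $\Sigma_0$ is replaced by one of its facets, so its dimension drops. In the second type, a vector $v_j$ with $c_j>0$ is replaced by $v$, so the index is multiplied by $c_j<1$. In both cases, the pair decreases in the lexicographic order. Finite multisets of such pairs admit no infinite decreasing sequence, so the process terminates.

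In the final fan $\Sigma$, we have $N_\sigma=N_{\sigma^0}\oplus\ZZ v_1\oplus\cdots\oplus\ZZ v_s$ for the maximal cones, hence for all the cones. The projections $N_\sigma\to N_{\sigma^0}$ are compatible with the inclusions of faces. Composing $f_{\sigma^0}$ with these projections extends any piecewise polynomial $f$ from $\Sigma_0$ to $\Sigma$. The last assertion follows from \eqref{eq:Shape}.
\end{proof}

\end{document}
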